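\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}
\numberwithin{equation}{section}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\odd}{{\rm odd}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{def-non}{Definition}

\begin{document}

\title[Uniform domination in alternating groups]{On the uniform domination number \\ of an alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform domination number $\gamma_u(G)$ of a finite simple group $G$ is the least number of conjugate elements such that every non-identity element generates $G$ with one of them. Burness and Harper proved that $\gamma_u(G)=2$ for infinitely many $G$, by showing that $\gamma_u(A_p)=2$ for all primes $p \geqs 13$. We give a simpler proof of this theorem. It starts from the list of transitive groups of prime degree and proceeds by elementary arguments, with no machine computation. We also give a short proof of their logarithmic bounds on $\gamma_u(A_n)$, reducing the constant for odd $n \geqs 11$ from $77$ to $9$.
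\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Guralnick and Kantor \cite{GK} proved that a finite simple group $G$ always has a conjugacy class $C$ such that each non-identity element generates $G$ with some member of $C$. Burness and Harper \cite{BH} asked how few members of a class are needed for this purpose. Their question led to further work in \cite{BH2}, and an account of the subject can be found in the survey \cite{Harper}.

\begin{def-non}
A subset $S$ of a finite simple group $G$ is a \emph{total dominating set} if for each $1 \ne x \in G$ there is an $s \in S$ with $\la x,s\ra = G$. The \emph{uniform domination number} $\gamma_u(G)$ is the least size of a total dominating set contained in one conjugacy class.
\end{def-non}

If $G$ is non-abelian then $\gamma_u(G) \geqs 2$, since no element generates $G$ with itself. The first main theorem of \cite{BH} says that this bound is attained infinitely often. Our main purpose is to give a simpler proof of that theorem.

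\begin{theorem}\label{t:main1}
If $p \geqs 13$ is prime, then $\gamma_u(A_p)=2$. In particular, infinitely many non-abelian finite simple groups have uniform domination number $2$.
\end{theorem}

\begin{remk}
The proof in \cite{BH} begins with the classification of the groups containing a $p$-cycle. It then uses a base size theorem of Burness, Guralnick and Saxl \cite{BGS}, Mar\'oti's bound on the orders of primitive groups \cite{Mar}, the minimal degree theorem of Guralnick and Magaard \cite{GM}, Stirling's estimates and a table of primes. Machine computations are used for $p \in \{13,17,23,31,73,127\}$. Of these ingredients we keep only the first, which depends on the Classification of Finite Simple Groups. Beyond it, we quote only standard numerical data on four small groups. The primes $13$, $17$, $23$ and $31$ still need individual attention, but the checks are given in full and can be done by hand.
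\end{remk}

We also give a short proof of \cite[Theorem 2]{BH}, in the following form.

\begin{theorem}\label{t:main2}
Let $n$ be an integer.
\begin{itemize}
\item[{\rm (i)}] If $n \geqs 6$ is even, then $\lceil \log_2 n\rceil \leqs \gamma_u(A_n) \leqs 2\lceil \log_2 n \rceil$.
\item[{\rm (ii)}] If $n \geqs 11$ is odd, then $\gamma_u(A_n) \leqs 9\log_2 n$.
\end{itemize}
In particular, $\gamma_u(A_n)/\log_2 n$ is bounded by an absolute constant for $n \geqs 5$.
\end{theorem}

\begin{remk}
The lower bound in (i) is from \cite[Theorem 3(i)]{BH2}. The constant given for odd $n$ in \cite{BH,BH2,Harper} is $77$. Our proofs of (i) and (ii) use neither fixed point ratio estimates nor Halasi's theorem on base sizes \cite{Hal}. The results of \cite{BH} on sporadic groups, groups of Lie type and the least number of maximal overgroups of an element are not reproved here.
\end{remk}

We now outline the proof of Theorem \ref{t:main1} and indicate where its ideas come from. All the proper overgroups of a $p$-cycle lie in an explicit set $U$, and we look for a conjugate $U^g$ with $U \cap U^g=\{1\}$. This is close to the study of regular pairs of subgroups in \cite{AB}, but here a single $g$ must serve for all pairs of overgroups.

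For most $p$, the set $U$ is the affine group, and we can take $g$ to be a fixed $5$-cycle $\tau$. The reason is the classical one, familiar from the work of Jordan and Bochert, that a commutator with $\tau$ moves few points. For the other primes $p>13$ we choose $g$ at random. This is the first moment method of Liebeck and Shalev \cite{LSh}, as adapted in \cite{BH}, and our observation is that very crude estimates suffice. When $p=13$ we return to $\tau$ and examine the four cyclic projective planes on $\F_{13}$. Up to relabelling, the resulting pair of $13$-cycles is the one that Burness and Harper found by computer search. What is new in this case is a direct proof that the pair works.

Permutations act on the right. We write $[a^k,b^l,\ldots]$ for the shape of a permutation with $k$ cycles of length $a$, $l$ cycles of length $b$, and so on.

\section{Methods}\label{s:methods}

In this section and the next, $p \geqs 13$ is a prime and $S_p$ acts on $\F_p$. Let $s$ be the $p$-cycle $z \mapsto z+1$, let $P=\la s\ra$ and let $N=N_{S_p}(P)=\AGL_1(p)$.

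\subsection{Overgroups}

Call $(d,q)$ a \emph{projective pair} if $d \geqs 2$, $q$ is a prime power and $p=(q^d-1)/(q-1)$. In this case $d$ is prime and $d$ determines $q$. We regard $\PGaL_d(q)$ as a permutation group on the $p$ points of projective space. The following is a special case of \cite[Theorem 1.2(1)]{J}.

\begin{thm}\label{t:class}
A subgroup of $S_p$ that contains a $p$-cycle but does not contain $A_p$ is conjugate to a subgroup of $\AGL_1(p)$, of $\PGaL_d(q)$ for a projective pair $(d,q)$, or of ${\rm M}_{23}$ with $p=23$.
\end{thm}

Let $\HH$ be the set of $S_p$-conjugates of these groups $\PGaL_d(q)$ and ${\rm M}_{23}$ that contain $s$, and put
\[
U = N \cup \bigcup_{H \in \HH} H.
\]

\begin{lem}\label{l:criterion}
If $U \cap U^g=\{1\}$ for some $g \in S_p$, then $\gamma_u(A_p)=2$.
\end{lem}

\begin{proof}
The group $N$ normalises $U$ and contains an odd permutation, so we may assume that $g \in A_p$. By Theorem \ref{t:class}, every element of $A_p \setminus U$ generates $A_p$ with $s$. Hence $\{s,s^g\}$ is a total dominating set.
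\end{proof}

\begin{lem}\label{l:number}
The members of $\HH$ conjugate to a given $H \in \HH$ form one $N$-orbit. There are at most $2$ of them if $H={\rm M}_{23}$, and at most $(p-1)/(df)$ if $H=\PGaL_d(q)$, where $f=|{\rm Aut}(\F_q)|$.
\end{lem}

\begin{proof}
Suppose that $P \leqs H^g$. Sylow's theorem gives $h \in H$ with $P^{hg}=P$, and $H^g=H^{hg}$. So there is one orbit, of size at most $p(p-1)/|N_H(P)|$. The group ${\rm M}_{23}$ contains $23{:}11$. The multiplications and automorphisms of the field $\F_{q^d}$ induce a subgroup of $\PGaL_d(q)$ of order $pdf$ with a normal subgroup of order $p$. The bounds follow.
\end{proof}

\begin{lem}\label{l:fix}
A non-identity element of $\PGaL_d(q)$ fixes at most $\sqrt{q}+1$ points if $d=2$, and at most $(p-1)/q+q-2$ points if $d \geqs 3$. Every non-identity element of $U$ moves more than $p/2$ points.
\end{lem}

\begin{proof}
If $d=2$, then an element fixing three points is conjugate to a field automorphism, which gives the first bound. Suppose that $d \geqs 3$ and that $x$ moves the point $v$. There are $(p-1)/q$ lines through $v$. If one of them contains two fixed points, then it is $x$-invariant, so it is the line joining $v$ to $v^x$. That line contains at most $q-1$ fixed points, and the second bound follows.

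Both bounds are at most $(p-1)/2$, since $q=p-1 \geqs 12$ in the first case and $p-1 \geqs q^2+q$ in the second. Finally, a non-identity element fixes at most one point if it lies in $N$, and at most seven if it lies in ${\rm M}_{23}$ (see \cite{ATLAS}).
\end{proof}

\subsection{Probabilistic methods}

Let $i_2$ and $i_{\odd}$ be the numbers of involutions and of elements of odd prime order in $U$. Let $c_2$ and $c_{\odd}$ be the least sizes of the $S_p$-classes of these two kinds of element.

\begin{lem}\label{l:prob}
We have $\gamma_u(A_p)=2$ if
\[
Q := \frac{i_2^2}{c_2}+\frac{i_{\odd}^2}{2c_{\odd}}<1.
\]
\end{lem}

\begin{proof}
Choose $g \in S_p$ uniformly at random. An element $x$ lies in $U^g$ with probability $|x^{S_p} \cap U|/|x^{S_p}|$. The set $U$ contains $i_2$ subgroups of order $2$ and at most $i_{\odd}/2$ subgroups of odd prime order. So with probability at least $1-Q$, none of these subgroups lies in $U^g$. Since $U$ and $U^g$ are closed under taking powers, Lemma \ref{l:criterion} applies.
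\end{proof}

If $x$ has prime order $r$ and moves $m=rk$ points, then
\begin{equation}\label{e:class}
|x^{S_p}| = \frac{p!}{r^k\,k!\,(p-m)!} = \frac{p(p-1)\cdots(p-m+1)}{m(m-r)(m-2r)\cdots r}.
\end{equation}

\subsection{An explicit conjugate}

Let $\tau=(0,1,2,5,3)$, a $5$-cycle with support $\Sigma=\{0,1,2,3,5\}$. A permutation commuting with $\tau$ preserves $\Sigma$ and acts on it as a power of $\tau$.

\begin{lem}\label{l:affine}
$N \cap N^{\tau}=1$.
\end{lem}

\begin{proof}
Suppose that $x=y^{\tau}$ with $x,y \in N$. Then $x$ and $y$ agree at every point $z$ with $z,z^y \notin \Sigma$. There are at least $p-10 \geqs 3$ such points, so $x=y$, and thus $x$ commutes with $\tau$. No power of $x$ acts on $\Sigma$ as $\tau$ does, because no affine map sends $0,1,2$ to $1,2,5$. Hence $x$ fixes $\Sigma$ pointwise, and $x=1$.
\end{proof}

\section{Prime degree}\label{s:prime}

Theorem \ref{t:main1} follows from the three propositions in this section.

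\subsection{General case}

\begin{prop}\label{p:general}
If $p \notin \{13,17,23,31\}$, then $\gamma_u(A_p)=2$.
\end{prop}

\begin{proof}
If there is no projective pair, then $U=N$ and we apply Lemmas \ref{l:criterion} and \ref{l:affine}. Otherwise, let $D$ be the largest $d$ occurring in a projective pair. We have
\[
p \geqs 10D+21.
\]
Indeed, since $p \geqs 2^D-1$, this can fail only if $D \in \{2,3,5\}$, and then only if $p \in \{13,17,31\}$.

For each projective pair, $|\PGL_d(q)|<q^{d^2-1}<p^{d+1}$. So Lemma \ref{l:number} gives
\[
|U| < p^2+(p-1)\sum_{d=2}^{D}p^{d+1} < p^{D+2}.
\]
Let $x \in U$ have prime order $r$. By Lemma \ref{l:fix}, it moves $m>p/2$ points. In the last fraction of \eqref{e:class}, each factor $m-jr$ of the denominator is at most the factor $p-jr$ of the numerator. Among the remaining factors of the numerator are the $p-i$ with $0<i<p/2$ and $r \nmid i$, and there are at least $(p-1)/4$ of these. As $p \geqs 41$, we obtain
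\[
|x^{S_p}| > (p/2)^{(p-1)/4} \geqs p^{(p-1)/5} \geqs p^{2D+4} > |U|^2.
\]
Therefore $Q<1$, and Lemma \ref{l:prob} completes the proof.
\end{proof}

\subsection{Degrees 17, 23 and 31}

\begin{prop}\label{p:small}
If $p \in \{17,23,31\}$, then $\gamma_u(A_p)=2$.
\end{prop}

\begin{proof}
The members of $\HH$ are as follows. Their orders and numbers of involutions are standard \cite{ATLAS}, and the last two columns come from Lemmas \ref{l:number} and \ref{l:fix} and their proofs.
\[
\begin{array}{llrrcc}
\hline
p & H & |H| & \mbox{involutions} & \mbox{copies in $\HH$} & \mbox{fixed points} \\
\hline
17 & \PGaL_2(16)  & 16320    & 323  & \leqs 2  & \leqs 5 \\
23 & {\rm M}_{23} & 10200960 & 3795 & \leqs 2  & \leqs 7 \\
31 & \PGL_3(5)    & 372000   & 775  & \leqs 10 & \leqs 9 \\
31 & \PGL_5(2)    & 9999360  & 6975 & \leqs 6  & \leqs 15 \\
\hline
\end{array}
\]
The group $N$ has order $p(p-1)$ and contains $p$ involutions. Adding up gives the bounds on $i_2$ and $|U|$ below. To bound $c_2$ and $c_{\odd}$, we minimise \eqref{e:class} over the shapes with at most $5$, $7$ or $15$ fixed points, respectively. The minimising shape is shown beside each bound.
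\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lccllllc}
\hline
p & i_2< & |U|< & \multicolumn{2}{c}{c_2>} & \multicolumn{2}{c}{c_{\odd}>} & Q< \\
\hline
17 & 700   & 3.3 \cdot 10^4 & 3 \cdot 10^{7}  & [2^8,1]      & 1.5 \cdot 10^{9} & [3^4,1^5]    & 0.4 \\
23 & 8000  & 2.1 \cdot 10^7 & 3 \cdot 10^{11} & [2^{11},1]   & 4 \cdot 10^{14}  & [3^6,1^5]    & 0.6 \\
31 & 50000 & 6.4 \cdot 10^7 & 6 \cdot 10^{14} & [2^8,1^{15}] & 2 \cdot 10^{18}  & [3^6,1^{13}] & 0.01 \\
\hline
\end{array}
\]
The last column uses $i_{\odd} \leqs |U|$. Now apply Lemma \ref{l:prob}.
\end{proof}

\subsection{Degree 13}

Let $p=13$, so the only projective pair is $(3,3)$. The translates of the difference set $\Delta=\{0,1,3,9\}$ are the lines of a projective plane of order $3$ on $\F_{13}$. For $a \ne 0$, let $\Pi_a$ be the plane whose lines are the translates of $a\Delta$, and let $H_a \cong \PGL_3(3)$ be its collineation group. Since $3\Delta=\Delta$, Lemma \ref{l:number} gives
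\[
\HH=\{H_a : a=\pm 1,\pm 2\}.
\]
We need three facts about an element $x$ of $H_a \cong {\rm SL}_3(3)$.
\begin{itemize}
\item[(a)] If $x$ fixes six points, then $x=1$. This is Lemma \ref{l:fix}.
\item[(b)] If $x$ fixes three points, then its order is at most $3$. Indeed, $x$ is diagonalisable if the points are not collinear, and it acts as a scalar on a $2$-space if they are.
\item[(c)] If $x$ is an involution, then it is conjugate to ${\rm diag}(1,-1,-1)$, so it fixes five points.
\end{itemize}

\begin{lem}\label{l:diag}
$H_a \cap H_a^{\tau}=1$ for all $a$.
\end{lem}

\begin{proof}
Suppose that $x=y^{\tau}$ with $x,y \in H_a$. Then $w=y^{-1}x=(\tau^{-1})^y\tau$ lies in $H_a$ and is a product of two $5$-cycles. It fixes at least three points, so it has order at most $3$ by (b). The supports of the two $5$-cycles must therefore meet, say in $j$ points. On their union, which has $10-j$ points, every cycle of $w$ contains one of the $j$ common points. Hence $10-j \leqs 3j$, so $j \geqs 3$. Now $w$ fixes at least six points, and $w=1$ by (a).

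Thus $x$ commutes with $\tau$. Since $5$ does not divide $|H_a|=5616$, it follows that $x$ fixes $\Sigma$ pointwise. The lines $\{0,1,3,9\}$, $\{0,2,3,7\}$, $\{0,2,5,6\}$ and $\{0,3,5,12\}$ of $\Pi_1$, $\Pi_{-1}$, $\Pi_2$ and $\Pi_{-2}$, respectively, each have exactly three points in $\Sigma$. So $x$ fixes a sixth point, and $x=1$.
\end{proof}

\begin{lem}\label{l:off}
$H_a \cap H_b^{\tau}=1$ for all distinct $a,b \in \{\pm 1,\pm 2\}$.
\end{lem}

\begin{proof}
A \emph{link} is a pair of lines $L$ of $\Pi_a$ and $L'$ of $\Pi_b^{\tau}$ with $|L \cap L'|=3$. We record it as a five-letter word whose first four letters form $L$ and whose last four form $L'$, writing {\tt X}, {\tt Y}, {\tt Z} for $10$, $11$, $12$. The order of the middle three letters is immaterial. Table \ref{tab:links} lists all the links. Each row is obtained by applying $\tau$ to the thirteen translates of $b\Delta$ and comparing the results with the translates of $a\Delta$.

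\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rr>{\ttfamily}l>{\ttfamily}l}
\hline
$a$ & $b$ & \textrm{Links} & \textrm{Unique type} \\
\hline
$-1$ & $1$  & 9245X 105Y3 X04Z6 81347 Y39ZX 758Z1 & 0 1 2 3 6 7 \\
$2$  & $1$  & Y1290 403Y5 61374 108X7 23XZ9 415Z8 & 0 1 3 4 6 \\
$-2$ & $1$  & X0291 845X2 Z035Y 1046Z 93471 Y5697 Y078X 31XY6 42YZ7 918Z5 & 0 1 4 5 7 9 \\
$1$  & $-1$ & 214XZ 523Y1 40571 Z0284 Y06X3 X378Z 51689 6279X & 1 2 3 4 5 6 \\
$2$  & $-1$ & 514ZX 912Y3 0256Z 72480 83594 75XY8 709ZY & 1 2 5 6 7 9 \\
$-2$ & $-1$ & X13Y2 21570 73495 Z1896 029X7 458XY & 0 4 5 6 X Y \\
$1$  & $2$  & 81563 92670 04578 10398 837XY Y17Z9 412X8 325Y9 95XZ0 634Z2 & 0 1 2 3 8 9 \\
$-1$ & $2$  & X3561 30276 Z5784 60893 X179Z Y28X1 4259Y 40XZ5 501Y4 & 0 1 4 5 X \\
$-2$ & $2$  & X4587 13XY7 819Z7 659Y2 305ZX 6014Y Y24Z3 & 1 2 6 7 8 Y \\
$1$  & $-2$ & Z17Y8 028Z9 Z59X1 60XY2 9013Z X1246 Y2357 15680 50479 738X4 & 3 4 6 7 9 Y \\
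$-1$ & $-2$ & 719X5 82XY0 Z1264 02375 90685 1348X Z39Y6 & 0 4 5 7 Y Z \\
$2$  & $-2$ & 145ZY 20568 Z0794 & 4 Z \\
\hline
\end{tabular}
\vspace{2mm}
\caption{The links between $\Pi_a$ and $\Pi_b^{\tau}$}\label{tab:links}
\end{table}

The \emph{type} of a point is the triple counting the links in which it occurs first, in the middle, and last. For example, when $(a,b)=(-2,-1)$, the point $5$ has type $(0,2,1)$, and no other point has this type. An element $x \in H_a \cap H_b^{\tau}$ permutes the links, so it fixes every point whose type is unique. Such points are shown in the last column of the table. In nine of the rows we have six of them, so $x=1$ by (a).

If $(a,b)=(2,1)$, then $x$ also fixes $7$, the fourth point of the line {\tt 1367} of $\Pi_2$. If $(a,b)=(-1,2)$, then $x$ also fixes {\tt Y}, the fourth point of the line {\tt 015Y} of $\Pi_{-1}$. Finally, let $(a,b)=(2,-2)$. Here $x$ fixes $4$ and {\tt Z}, so it preserves {\tt 145ZY}, the only link with $4$ in the middle. Hence it fixes $1$, $5$ and {\tt Y}. It also fixes $0$, the only other point with the same type as $5$. In each case $x$ fixes six points, so $x=1$.
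\end{proof}

\begin{prop}\label{p:13}
$\gamma_u(A_{13})=2$.
\end{prop}

\begin{proof}
Suppose that $x \in U \cap U^{\tau}$ has prime order. The elements of $N$ of order $3$ or $13$ lie in $H_1$. The involutions in $N$ fix just one point, so by (c) no conjugate of such an involution lies in any $H_a$. Thus $x$ belongs to $N \cap N^{\tau}$ or to some $H_a \cap H_b^{\tau}$. This contradicts Lemmas \ref{l:affine}, \ref{l:diag} and \ref{l:off}. So $U \cap U^{\tau}=\{1\}$, and Lemma \ref{l:criterion} applies.
\end{proof}

This completes the proof of Theorem \ref{t:main1}.

\section{Arbitrary degree}\label{s:all}

We now prove Theorem \ref{t:main2}. Its last assertion follows from (i) and (ii), since the three remaining numbers $\gamma_u(A_5)$, $\gamma_u(A_7)$ and $\gamma_u(A_9)$ are finite by \cite{GK}.

\subsection{Overgroups}

We use the same elements as \cite{BH}, which go back to \cite{GK}. If $n \geqs 8$ is even, let $s \in A_n$ have shape $[k,n-k]$, where $k$ is the odd member of $\{n/2-1,n/2-2\}$. If $n \geqs 11$ is odd, let $s$ have shape
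\[
[m+2,m,m-2], \quad [m+1,m+1,m-1] \quad \mbox{or} \quad [m+2,m,m],
\]
according as $n=3m$, $3m+1$ or $3m+2$. The following lemma is known from those papers, and we include a proof. We use the classical theorem that a primitive subgroup of $S_n$ containing an $\ell$-cycle, with $1<\ell<n/2$, contains $A_n$ (see \cite[Theorem 13.5]{W}).

\begin{lem}\label{l:gen}
If $x \in A_n$ preserves none of the orbits of $\la s\ra$, then $\la x,s\ra=A_n$.
\end{lem}

\begin{proof}
Since $\la s\ra$ has at most three orbits, $K=\la x,s\ra$ is transitive. If a cycle length $\ell$ of $s$ is coprime to the other cycle lengths, then $K$ contains an $\ell$-cycle. In every case there is such an $\ell$ with $1<\ell<n/2$, so it suffices to show that $K$ is primitive.

Suppose that $K$ has blocks of size $e$, with $1<e<n$. The support of an $\ell$-cycle in $K$ either lies in one block or is a union of blocks, so $\ell \leqs e$ or $e \mid \ell$. If $n$ is even, take $\ell=n-k>n/2$. If $n$ is odd, take $\ell=m-1>n/5$ when $n=3m+1$, and $\ell=m+2>n/3$ when $n=3m+2$. In these cases $\ell>e$ and $\ell$ is coprime to $n$, a contradiction. If $n=3m$ is odd, then taking $\ell=m+2$ forces $e=3$ and $3 \mid m+2$. Now $\ell=m \geqs 5$ gives a contradiction.
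\end{proof}

\subsection{Even degree}

\begin{proof}[Proof of Theorem \ref{t:main2}(i)]
Take a total dominating set of size $c$. As $n$ is even, each of its members preserves a proper non-empty subset of the points. These $c$ subsets divide the points into at most $2^c$ cells, and no non-identity element of $A_n$ preserves every cell. So no cell has three or more points, and at most one has two. Hence $n \leqs 2^c+1$, and $n \leqs 2^c$ by parity.

For the upper bound, first let $n \geqs 8$ and put $b=\lceil \log_2 n\rceil$. Label the points by distinct binary strings of length $b$, using $n/2$ complementary pairs of strings. For each $i$, let $B_i$ be the set of the $n/2$ points whose $i$th digit is $1$. Since $k \leqs n/2 \leqs 2k$, we can write $B_i$ as a union of two $k$-sets. For each of these $2b$ sets, choose a conjugate of $s$ having that set as an orbit. A non-identity element fails to preserve some $B_i$, so it fails to preserve one of the $k$-sets. By Lemma \ref{l:gen}, the chosen conjugates form a total dominating set.

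Now let $n=6$. The maximal subgroups of $A_6$ of order divisible by $5$ form two classes of six copies of $A_5$, which are interchanged by an outer automorphism. A $5$-cycle lies in one subgroup of each class, and any two subgroups from different classes share a Sylow $5$-subgroup. So we can choose five conjugate $5$-cycles whose ten maximal overgroups are all distinct. An element of order $3$ lies in three subgroups of one class and none of the other. Any other non-identity element lies in at most two subgroups of each class. Thus every non-identity element generates $A_6$ with one of the five, and $\gamma_u(A_6) \leqs 5$.
\end{proof}

\subsection{Odd degree}

The idea is that generation can be certified on at most four points. We therefore take a union bound over fewer than $n^4$ configurations of points, instead of over the elements of $A_n$. This is the usual random construction of perfect hash families (see \cite{FK}).

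\begin{proof}[Proof of Theorem \ref{t:main2}(ii)]
A \emph{test} is either a $3$-set of points or a pair of disjoint $2$-sets. A conjugate $t$ of $s$ \emph{passes} a $3$-set if that set meets all three orbits of $\la t\ra$. It passes a pair of $2$-sets if their union meets all three orbits and neither $2$-set lies within an orbit.

Let $1 \ne x \in A_n$. If $x$ has a cycle of length at least $3$, then three consecutive points of that cycle form a test. Otherwise two of the transpositions of $x$ form a test. If $t$ passes this test, then $x$ preserves no orbit of $\la t\ra$, so $\la x,t\ra=A_n$ by Lemma \ref{l:gen}. It therefore suffices to find $c=\lfloor 9\log_2 n\rfloor$ conjugates such that each test is passed by one of them.

Let $l_1,l_2,l_3$ be the cycle lengths of $s$ and put
\[
\theta=\frac{l_1l_2l_3}{n(n-1)(n-2)}.
\]
In the three cases, $27l_1l_2l_3-n(n-1)(n-2)$ equals $27m^2-114m$, $27m^2-24m-27$ and $27m^2-6m$, respectively. These are positive for odd $n \geqs 11$, so $\theta>1/27$. Since $A_n$ is $4$-transitive, a random conjugate of $s$ passes a given $3$-set with probability $6\theta>2/9$. It passes a given pair of $2$-sets with probability
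\[
\frac{8\,l_1l_2l_3\sum_i(l_i-1)}{n(n-1)(n-2)(n-3)}=8\theta>\frac{8}{27},
\]
where the $i$th term accounts for the case in which the $i$th orbit is met twice.

Choose $c$ conjugates independently at random. As $(7/9)^9<2^{-3}$ and $(19/27)^9<2^{-4}$, the probability that some test is passed by none of them is at most
\[
\frac{n^3}{6}\left(\frac{7}{9}\right)^c+\frac{n^4}{8}\left(\frac{19}{27}\right)^c < \frac{1}{6}\cdot\frac{9}{7}+\frac{1}{8}\cdot\frac{27}{19}<1. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Anagnostopoulou-Merkouri and T.C. Burness, \emph{On the regularity number of a finite group and other base-related invariants}, arXiv:2405.15300.

\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, \emph{On base sizes for symmetric groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 386--391.

\bibitem{BH} T.C. Burness and S. Harper, \emph{On the uniform domination number of a finite simple group}, Trans. Amer. Math. Soc. \textbf{372} (2019), 545--583; arXiv:1710.07113.

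\bibitem{BH2} T.C. Burness and S. Harper, \emph{Finite groups, $2$-generation and the uniform domination number}, Israel J. Math. \textbf{239} (2020), 271--367; arXiv:1810.12076.

\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{FK} M.L. Fredman and J. Koml\'os, \emph{On the size of separating systems and families of perfect hash functions}, SIAM J. Algebraic Discrete Methods \textbf{5} (1984), 61--68.

\bibitem{GK} R.M. Guralnick and W.M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra \textbf{234} (2000), 743--792.

\bibitem{GM} R.M. Guralnick and K. Magaard, \emph{On the minimal degree of a primitive permutation group}, J. Algebra \textbf{207} (1998), 127--145.

\bibitem{Hal} Z. Halasi, \emph{On the base size for the symmetric group acting on subsets}, Studia Sci. Math. Hungar. \textbf{49} (2012), 492--500.

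\bibitem{Harper} S. Harper, \emph{The spread of finite and infinite groups}, arXiv:2210.09635.

\bibitem{J} G.A. Jones, \emph{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165; arXiv:1209.5169.

\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem{W} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
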